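\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\title{\sc Spheres and manifolds with the same\\ framed dual graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex polytope is determined by its dual graph together with the way each facet meets its neighbors. We show that this fails for spheres in every dimension at least three, both for cubical spheres and for spheres made of simplices and iterated pyramids over a square. We also show that any two closed orientable $3$-manifolds with the same mod~$2$ Betti numbers have cubulations that these data cannot tell apart.
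\end{abstract}

\section{Introduction}

By a theorem of Whitney~\cite{Whitney32}, a polyhedral decomposition of the $2$-sphere can be recovered from its dual graph. In higher dimensions, Blind and Mani~\cite{BM87} and Kalai~\cite{Kalai88} proved the same for boundaries of simplicial polytopes. Joswig~\cite{Joswig00} extended this to all polytopes, at the price of some local information. In dual form, his theorem says that a polytope is determined by its dual graph once we know, for each facet, its combinatorial type and which neighbor lies across which ridge.

It is a long-standing problem whether convexity is needed in these results. Blind and Mani asked, and Kalai conjectured, that every simplicial sphere is determined by its dual graph. This has been proved for spherical subword complexes by Ceballos and Doolittle~\cite{CD22}, and for shellable spheres by Yang~\cite{Yang24}. For surfaces other than the sphere there are counterexamples~\cite{MV06,CD22}. Beyond dimension two, however, Ceballos and Doolittle knew of no pair of distinct triangulated manifolds with the same dual graph~\cite[Section~7]{CD22}. They asked whether the graph determines the manifold, and whether it at least distinguishes spheres from other manifolds~\cite[Questions~7.5 and~7.6]{CD22}.

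We answer these questions in the setting of Joswig's theorem, where the facets need not be simplices. Let $C$ and $C'$ be polyhedral decompositions of closed $n$-manifolds (see Section~\ref{sec:prelim}).
\begin{enumerate}
\item The \emph{dual graph} of $C$ has the facets of $C$ as nodes. Two facets are adjacent if they share a ridge.
\item We say that $C$ and $C'$ have the \emph{same framed dual graph} if there are an isomorphism $\psi$ of their dual graphs and combinatorial isomorphisms $\psi_F\colon F\to\psi(F)$, one for each facet $F$ of $C$, such that
\[
\psi_F(F\cap G)=\psi(F)\cap\psi(G)\qquad\text{for all adjacent facets } F,G.
\]
\end{enumerate}
The framing is what Joswig calls the edge labeled vertex figures of the dual. For a simplex it carries no information, and for a cube it tells which neighbors are opposite. Thus Kalai's conjecture is the simplicial case of the statement that spheres are determined by their framed dual graphs. Our first result is that this statement is false.

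\begin{theorem}\label{thm:spheres}
Let $n\geq 3$.
\begin{enumerate}
\item[(i)] For every $k$ there are $k$ pairwise non-isomorphic cubical PL $n$-spheres with the same framed dual graph.
\item[(ii)] There is a cubical PL $n$-sphere with the same framed dual graph as a closed cubical PL $n$-manifold that is not simply connected.
\end{enumerate}
\end{theorem}

By Whitney's theorem, part~(i) fails for $n=2$. Both parts follow from a stronger statement in dimension three. Write $b(M)=\dim H_1(M;\F_2)$.

\begin{theorem}\label{thm:main}
Let $M_1,\dots,M_k$ be closed connected orientable $3$-manifolds, not necessarily distinct, with $b(M_1)=\dots=b(M_k)$. Then they have pairwise non-isomorphic cubulations $C_1,\dots,C_k$ with the same framed dual graph.
\end{theorem}

For instance, the $3$-sphere shares a framed dual graph with every integral homology sphere and with every lens space of odd order. The same holds for the pair $\R P^3$ and $S^2\times S^1$. So the framed dual graph detects neither simple connectivity, nor hyperbolicity, nor the rational Betti numbers.

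Cubes are not essential for the failure of reconstruction. It already occurs when a bounded number of facets have one vertex more than a simplex.

\begin{theorem}\label{thm:pyramids}
For every $n\geq 3$ there are two non-isomorphic polyhedral PL $n$-spheres with the same framed dual graph, in which $128(n-2)$ facets are iterated pyramids over a square and all other facets are simplices.
\end{theorem}

We do not settle Kalai's conjecture itself, or the simplicial form of the questions in~\cite{CD22}. Nor do we settle Joswig's conjecture that cubical \emph{convex polytopes} are determined among themselves by their unframed dual graphs (\cite[Conjecture~3.1]{Joswig00}; see also~\cite{PVS22}). Theorem~\ref{thm:pyramids} shows that a proof of Kalai's conjecture must use that every facet is a simplex, and not only that the complex is a sphere with known local structure.

\paragraph{Paper overview.}
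Section~\ref{sec:prelim} collects tools for building polyhedral complexes. Section~\ref{sec:switch} contains the main construction: two ways of assembling the same cubes into a solid torus, which have the same adjacencies but possibly different meridians. Exchanging one for the other performs a Dehn surgery that is invisible in the framed dual graph. In Section~\ref{sec:surgery} we show that such surgeries connect any two orientable $3$-manifolds with the same value of~$b$. The three theorems are proved in Section~\ref{sec:proofs}. Finally, Section~\ref{sec:future} explains why our spheres are not polytopal and lists two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polyhedral complexes}
A \emph{polyhedral complex} is a finite regular CW complex in which every closed cell is combinatorially a convex polytope, and any two closed cells are disjoint or intersect in a single cell. No embedding in Euclidean space is assumed. A \emph{cubulation} of a compact manifold is a polyhedral decomposition into cubes. For a surface we call it a \emph{quadrangulation}.

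A subcomplex $B$ of a polyhedral complex $W$ is \emph{full} if every cell of $W$ is disjoint from $B$ or meets $B$ in a single cell. We will check the intersection property only through the following lemma.

\begin{lemma}\label{lem:glue}
Let $K,W_1,\dots,W_r$ be polyhedral complexes, let $B_i\subset W_i$ be full subcomplexes, and let $g_i$ be an isomorphism of $B_i$ onto a subcomplex of $K$. Attaching each $W_i$ to $K$ along $g_i$ gives a polyhedral complex.
\end{lemma}
\begin{proof}
Since each $g_i$ is injective, the intersection of two cells of the same $W_i$, or of $K$, does not change. If $c\in W_i$ and $c'\in W_j$ with $i\neq j$, they intersect in $g_i(c\cap B_i)\cap g_j(c'\cap B_j)$. This is empty or the intersection of two cells of $K$. The same argument applies when $c'\in K$.
\end{proof}

If $W$ is a cubulation of a manifold with boundary, \emph{adding a collar} means attaching $\partial W\times[0,1]$ along $\partial W\times\{1\}$. By Lemma~\ref{lem:glue} this gives a cubulation of the same manifold, with an isomorphic boundary that is now full.

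\subsection{Extending quadrangulations}
We use the following theorem of Thurston and Mitchell; see~\cite{Mitchell96,Eppstein99,Erickson14}.

\begin{theorem}\label{thm:ball}
Every quadrangulation of the $2$-sphere with an even number of squares is the boundary of a cubulation of the $3$-ball.
\end{theorem}

The next lemma is a variant of the extensions to other domains in~\cite{Eppstein99,Erickson14}. We include a proof because our manifolds need not lie in $\R^3$.

\begin{lemma}\label{lem:extend}
Let $X$ be a compact connected $3$-manifold with non-empty boundary. Let $\mathcal Q$ be a quadrangulation of $\partial X$ with a bipartite graph and an even number of squares. Then $\mathcal Q$ extends to a cubulation of $X$ in which $\mathcal Q$ is full and some cube is disjoint from $\mathcal Q$.
\end{lemma}
\begin{proof}
Extend the barycentric subdivision of $\mathcal Q$ to a triangulation of $X$. Attach $\mathcal Q\times[0,1]$ to it, with $\mathcal Q\times\{1\}$ barycentrically subdivided. We obtain a regular CW decomposition of $X$ with boundary $\mathcal Q$ and a simple graph.

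Extend the bipartition of $\mathcal Q$ arbitrarily to a $2$-coloring of all vertices. Divide every edge outside $\mathcal Q$ into two edges if its ends have the same color, and into three otherwise. The graph is now bipartite, and together with $\mathcal Q$ it forms a polyhedral complex. Each interior $2$-cell is bounded by a cycle of length $2t\geq 6$.

A $2t$-gon with $t\geq3$ has a quadrangulation with $t-1$ squares, by diagonals from one vertex. It also has one with $t$ squares, obtained by joining a center to every other vertex. After adding a collar, we can therefore quadrangulate each interior $2$-cell with full boundary and with a number of squares of either parity.

Choose a rooted spanning tree of the graph whose nodes are the $3$-cells and whose edges are the interior $2$-cells. Working from the leaves, choose the parities so that every $3$-cell other than the root is bounded by an even number of squares. Summing over all $3$-cells counts each interior square twice and each square of $\mathcal Q$ once. Hence the root is also bounded by an even number of squares.

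By Lemma~\ref{lem:glue}, the quadrangulated $2$-skeleton is a polyhedral complex. Fill each $3$-cell using Theorem~\ref{thm:ball}, add a collar to each filling, and apply Lemma~\ref{lem:glue} again. A final collar along $\mathcal Q$ gives the last two properties.
\end{proof}

\subsection{Degrees and capping}
The \emph{degree} $\deg(v)$ of a vertex is the number of facets containing it. We will distinguish complexes by the isomorphism invariant
\[
\Phi(C)=\sum_{v}\deg(v)^2 .
\]
\emph{Capping} a $3$-cube $c$ means replacing it by seven cubes: an inner cube and a collar. This leaves $\partial c$ unchanged and raises the degree of each vertex of $c$ by $2$.

\begin{lemma}\label{lem:cap}
Let $W$ be a cubulation of a $3$-manifold with full boundary, and let $v$ be a vertex of $\partial W$. There are cubulations $W^{(N)}$, $N\geq0$, of the same manifold and with the same full boundary, in which $\deg(v)=2N+O(1)$ and the degrees of all other boundary vertices are independent of $N$.
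\end{lemma}
\begin{proof}
Capping preserves the intersection property by Lemma~\ref{lem:glue}. It also preserves fullness, since a new cube meets $\partial c$ in a facet of $c$ or not at all.

Let $c$ be a cube containing $v$, and let $f=c\cap\partial W$. If $f\neq\{v\}$, cap $c$ and pass to the new cube on a facet of $c$ that contains $v$ but not $f$. This lowers the dimension of $f$. After at most two steps we have a cube that meets $\partial W$ exactly in $v$. Capping it raises $\deg(v)$ by $2$, affects no other boundary vertex, and creates another such cube. Do this $N$ times.
\end{proof}

\section{The switch}\label{sec:switch}

Our construction is modeled on Whitney's flip of a planar graph at two separating vertices~\cite{Whitney33}. Draw four arcs between two points of the plane and turn over two of the regions between them. Each region still has the same neighbors, but the picture is not a polyhedral complex, because any two arcs meet twice. We multiply the picture by a circle and shear the four resulting annuli by different amounts. This separates the two intersections.

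\subsection{A square complex}
Let $P=(p_a)$ and $Q=(q_b)$ be two disjoint cycles, indexed by $\Z/16$. For all $a,b$ with $b-a\in\{0,4,8,12\}$, add an edge $p_aq_b$, called a \emph{rung}, and a square
\[
F(a,b)=(p_a,\,p_{a+1},\,q_{b+1},\,q_b).
\]
Call the resulting complex $K$. It has $32$ vertices and $64$ squares. The squares with $b-a\equiv s \pmod{16}$ form an annulus $A_s$ bounded by $P$ and $Q$. For $s\not\equiv t$, the union $T(s,t)=A_s\cup A_t$ is a torus with $32$ squares.

\begin{lemma}\label{lem:K}
The complex $K$ is polyhedral and its graph is bipartite.
\end{lemma}
\begin{proof}
Suppose that $F(a,b)$ and $F(a',b')$ have a common vertex on $P$ and a common vertex on $Q$. Then $a-a'$ and $b-b'$ lie in $\{-1,0,1\}$ modulo $16$, so $b-a$ and $b'-a'$ differ by at most $2$. Both are multiples of $4$, so they are equal. The two squares then lie in the same annulus, and they coincide or share exactly a rung.

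Any other two squares that meet do so only in $P$ or only in $Q$, hence in a vertex or an edge. The graph is simple, and an edge with both ends in a square is an edge of that square. Finally, color $p_a$ by the parity of $a$ and $q_b$ by the parity of $b+1$.
\end{proof}

We need coordinates on $H_1(T(s,t);\Z)$. For a closed edge path $\gamma$, let $w(\gamma)$ be the number of rungs of $A_s$ that it traverses, counted positively from $P$ to $Q$. Let $\ell(\gamma)$ be the number of edges of $P\cup Q$ that it traverses, counted positively in the direction of increasing index. Both counts vanish on the boundary of every square, so they define a homomorphism
\[
(w,\ell)\colon H_1(T(s,t);\Z)\longrightarrow\Z^2 .
\]
The class $\lambda$ of $P$ maps to $(0,16)$. For an integer $\delta\equiv t-s\pmod{16}$, let $\mu_\delta$ be the class of the path that goes from $p_0$ to $q_s$, takes $\delta$ signed steps along $Q$ to $q_t$, and returns to $p_0$. It maps to $(1,\delta)$.

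The curve $P$ is a fiber of the torus and $\mu_\delta$ crosses each of the two annuli once. Hence $\mu_\delta$ and $\lambda$ form a basis, and $(w,\ell)$ is injective. In particular,
\begin{equation}\label{eq:mu}
\mu_{\delta+16}=\mu_\delta+\lambda .
\end{equation}

\subsection{Filling with solid tori}
\begin{lemma}\label{lem:model}
Let $s_1,s_2,s_3,s_4$ be integer multiples of $4$ that are distinct modulo $16$. For $i=1,2,3$, attach a solid torus to $K$ along $T(s_i,s_{i+1})$, with meridian $\mu_{s_{i+1}-s_i}$. The result is a solid torus with boundary $T(s_1,s_4)$ and meridian $\mu_{s_4-s_1}$.
\end{lemma}
\begin{proof}
Let $\alpha_1,\dots,\alpha_4\colon[0,1]\to\R^2$ be arcs from a point $p$ to a point $q$, disjoint except at their ends, in order from left to right. Let $D_i$ be the disk between $\alpha_i$ and $\alpha_{i+1}$, and let $D=D_1\cup D_2\cup D_3$. Embed $K$ in $D\times(\R/16\Z)$ by $p_a=(p,a)$, $q_b=(q,b)$ and
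\[
F(a,a+s_i)=\{(\alpha_i(x),\,\theta+xs_i)\mid x\in[0,1],\ \theta\in[a,a+1]\}.
\]
For $i<j$, the path defining $\mu_{s_j-s_i}$ on $T(s_i,s_j)$ projects to the loop $\alpha_i\cup\alpha_j$. Along it, the circle coordinate changes in total by $s_i+(s_j-s_i)-s_j=0$. It is therefore a meridian of the solid torus lying over the disk bounded by $\alpha_i\cup\alpha_j$.

This identifies the meridians of the three solid tori over $D_1,D_2,D_3$ and that of their union. The claim follows, because a homeomorphism between the boundaries of two solid tori extends to the interiors if it matches their meridians.
\end{proof}

Fix $j\in\{0,1\}$. By Lemmas~\ref{lem:extend} and~\ref{lem:K}, there are cubulated solid tori $W_1,W_2,W_3$, each with full boundary, as follows:
\[
\begin{array}{c|ccc}
 & W_1 & W_2 & W_3\\ \hline
\text{boundary} & T(0,4) & T(4,12) & T(12,8)\\
\text{meridian} & \mu_4 & \mu_8 & \mu_{16j-4}
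\end{array}
\]

\subsection{Two ways of gluing}
Consider the following three automorphisms of $K$:
\[
\begin{array}{llll}
g_1\colon & p_a\mapsto q_a, & q_b\mapsto p_b, & F(a,b)\mapsto F(b,a);\\
g_2\colon & p_a\mapsto p_{a+4}, & q_b\mapsto q_{b-4}, & F(a,b)\mapsto F(a+4,b-4);\\
g_3\colon & p_a\mapsto q_{a+8}, & q_b\mapsto p_{b+8}, & F(a,b)\mapsto F(b+8,a+8).
\end{array}
\]
Let $V$ be obtained by attaching each $W_i$ to $K$ by the inclusion of its boundary. Let $V'$ be obtained by attaching each $W_i$ by the restriction of $g_i$. Both are cubical complexes by Lemma~\ref{lem:glue}, and they are made of the same cubes. We call the pair $(V,V')$ a \emph{switch of type $j$}.

\begin{proposition}\label{prop:switch}
A switch $(V,V')$ of type $j$ has the following properties.
\begin{enumerate}
\item[(i)] Both $V$ and $V'$ are cubulations of a solid torus with boundary $T(0,8)$. If $\mu=\mu_{8+16j}$, then $V$ has meridian $\mu$ and $V'$ has meridian $\mu-2j\lambda$.
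\item[(ii)] Two faces of cubes are identified as a square in $V$ if and only if they are identified in $V'$. A face of a cube is a given square of $T(0,8)$ in $V$ if and only if it is that same square in $V'$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) For $V$, apply Lemma~\ref{lem:model} with $(s_1,\dots,s_4)=(0,4,12,8+16j)$.

The maps $g_1$ and $g_3$ send $A_s$ to $A_{-s}$. They reverse the rungs and preserve the direction of increasing index, so they take a class with coordinates $(1,\delta)$ to one with coordinates $(-1,\delta)$, that is, $\mu_\delta$ to $-\mu_{-\delta}$. The map $g_2$ sends $A_s$ to $A_{s-8}$ and preserves both coordinates. Hence in $V'$ the solid tori are attached as follows:
\[
\begin{array}{c|ccc}
 & W_1 & W_2 & W_3\\ \hline
\text{boundary} & T(0,12) & T(12,4) & T(4,8)\\
\text{meridian} & \mu_{-4} & \mu_8 & \mu_{4-16j}
\end{array}
\]
Now apply Lemma~\ref{lem:model} with $(s_1,\dots,s_4)=(0,-4,4,8-16j)$. It shows that $V'$ is a solid torus with meridian $\mu_{8-16j}$, which equals $\mu-2j\lambda$ by~\eqref{eq:mu}.

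(ii) Nothing changes inside each $W_i$, so we only need to follow the squares of $K$. In $V$, the annulus $A_4$ lies between $W_1$ and $W_2$, and $A_{12}$ lies between $W_2$ and $W_3$. The boundary annuli $A_0$ and $A_8$ belong to $W_1$ and $W_3$, respectively. With indices modulo $16$,
\begin{align*}
g_1F(a,a)&=F(a,a),\\
g_1F(a,a+4)&=F(a+4,a)=g_2F(a,a+4),\\
g_2F(a,a+12)&=F(a+4,a+8)=g_3F(a,a+12),\\
g_3F(a,a+8)&=F(a,a+8).
\end{align*}
The first and last lines show that the boundary squares stay in place. The middle lines show that faces glued together in $V$ are glued together in $V'$. In each complex, every square of $A_4\cup A_{12}$ lies in exactly two cubes and every square of $A_0\cup A_8$ in exactly one, so there are no further identifications.
\end{proof}

\begin{remark}
The equalities in the last display are equalities of squares, not of maps. On each square, the two maps differ by the reflection that exchanges its edge on $P$ with its edge on $Q$. The framed dual graph records which faces are glued, but it does not record this reflection.
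\end{remark}

\section{Surgery and mod 2 homology}\label{sec:surgery}

Call a Dehn surgery on a link \emph{half-integral} if, on each component, the new meridian has intersection number $\pm2$ with the old one. By Proposition~\ref{prop:switch}, this is what switches of type $1$ perform. The proposition below combines standard facts about mapping class groups, and we claim no originality for it; see~\cite{PR24} for a similar reduction for homology spheres. We use two results about a closed orientable surface $\Sigma$ of genus $g\geq3$.

\begin{enumerate}
\item[(a)] If $\Sigma$ bounds a handlebody $J$, then every symplectic automorphism of $H_1(\Sigma;\Z)$ that preserves the kernel of $H_1(\Sigma;\Z)\to H_1(J;\Z)$ is induced by a homeomorphism of $J$~\cite{Birman75,Hirose06}.
\item[(b)] The group of orientation-preserving mapping classes of $\Sigma$ that act trivially on $H_1(\Sigma;\F_2)$ is generated by squares of Dehn twists~\cite{Humphries92}.
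\end{enumerate}

\begin{proposition}\label{prop:surgery}
Let $M$ and $M'$ be closed connected orientable $3$-manifolds with $b(M)=b(M')$. Then $M'$ is obtained from $M$ by half-integral surgery on a link.
\end{proposition}
\begin{proof}
For a handlebody $J$ bounded by $\Sigma$, let $L(J)$ be the kernel of $H_1(\Sigma;\F_2)\to H_1(J;\F_2)$. It is a Lagrangian subspace. In a suitable basis, the symplectic automorphisms that preserve it are the matrices
\[
\begin{pmatrix}A&AS\\0&A^{-\mathsf T}\end{pmatrix},\qquad A\in GL_g(\F_2),\quad S\text{ symmetric}.
\]
The group $GL_g(\F_2)$ is generated by elementary matrices, so $A$ lifts to $GL_g(\Z)$, and $S$ lifts to a symmetric integer matrix. Hence (a) also holds with coefficients in $\F_2$.

Choose Heegaard splittings of $M$ and $M'$ of the same genus $g\geq3$, and identify their first handlebodies:
\[
M=H\cup_\Sigma J,\qquad M'=H\cup_\Sigma J'.
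\]
By Mayer--Vietoris, $b(M)=\dim(L(H)\cap L(J))$, and likewise for $M'$. Write $r=b(M)$. The pair $L(H),L(J)$ has a symplectic basis $x_1,y_1,\dots,x_g,y_g$ with
\[
L(H)=\langle x_1,\dots,x_g\rangle,\qquad L(J)=\langle x_1,\dots,x_r,y_{r+1},\dots,y_g\rangle,
\]
and the same is true for $L(H),L(J')$. So some symplectic automorphism preserves $L(H)$ and takes $L(J')$ to $L(J)$. By (a), we may change the identification of the first handlebodies so that $L(J')=L(J)$.

Choose a homeomorphism $J\to J'$ whose restriction $f$ to $\Sigma$ preserves orientation. Then $f$ preserves $L(J)$. By (a), after composing with a homeomorphism of $J$, we may assume that $f$ acts trivially on $H_1(\Sigma;\F_2)$. By (b), $M'$ is then obtained by cutting $M$ along $\Sigma$ and regluing by a product of Dehn twists with exponents $\pm2$.

Place the twist curves on distinct parallel copies of $\Sigma$. As in Lickorish's argument~\cite{Lickorish62}, regluing by the $m$-th power of the twist about a curve is the surgery on that curve which adds $\pm m$ times the surface longitude to the meridian. Since $m=\pm2$, the surgery is half-integral.
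\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Dimension three}
A switch changes a labeled complex, but the result might still be isomorphic to the original one. To exclude this, we subdivide near two vertices that are identified in one gluing and not in the other. This is a version of the truncation device used in~\cite[Section~7.2]{BCGMP26} to pass from a labeled ambiguity to non-isomorphic polytopes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:surgery}, each $M_i$ is obtained from $M_1$ by half-integral surgery on a link $L_i$, with $L_1$ empty. By general position these links are disjoint. Choose further knots $U_1,\dots,U_k$ in $M_1$, disjoint from each other and from the $L_i$. Let $X$ be the exterior of all these links and knots.

We identify each boundary torus of $X$ with a copy of $T(0,8)$ and assign a switch to it.
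\begin{itemize}
\item Consider a component of some $L_i$, with meridian $m$ and a longitude $l$. Up to sign, the surgery slope is $xm+2l$ with $x$ odd. It equals $m-2l'$ for $l'=\frac{1-x}{2}m-l$, and $m,l'$ is a basis of the homology of the torus. Choose the identification so that $\mu_{24}=m$ and $\lambda=l'$, and assign a switch of type~$1$.
\item For each $U_h$, choose the identification so that $\mu_8$ is the meridian of $U_h$, and assign a switch of type~$0$. In this switch, replace $W_1$ and $W_2$ by the cubulations $W_1^{(N)}$ and $W_2^{(N)}$ of Lemma~\ref{lem:cap}, both taken at the vertex $p_0$.
\end{itemize}
By Lemma~\ref{lem:extend}, this quadrangulation of $\partial X$ extends to a cubulation of $X$ with full boundary. We fix one, independently of $N$.

Define $C_i$ by filling the boundary tori of $X$ with $V'$ at the components of $L_i$ and at $U_1,\dots,U_i$, and with $V$ everywhere else. This is a cubical complex by Lemma~\ref{lem:glue}, applied to $X$ and all the solid tori $W_1,W_2,W_3$, attached to a disjoint union of copies of $K$. By Proposition~\ref{prop:switch}(i), it is a cubulation of $M_i$.

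The complexes $C_1,\dots,C_k$ consist of the same cubes. By Proposition~\ref{prop:switch}(ii), the same pairs of faces are glued in all of them. Hence they have the same framed dual graph, with $\psi$ and all $\psi_F$ equal to the identity.

It remains to compare the numbers $\Phi(C_i)$ as $N\to\infty$. A vertex outside the copies of $K$ has the same degree in every $C_i$. The vertices of the copies of $K$ in switches of type $1$ have bounded degree. Now consider the copy of $K$ at $U_h$.
\begin{itemize}
\item If we use $V$, the vertices $p_0$ of $W_1$ and of $W_2$ are identified, and give one vertex of degree $4N+O(1)$.
\item If we use $V'$, they become $g_1(p_0)=q_0$ and $g_2(p_0)=p_4$, each of degree $2N+O(1)$.
\end{itemize}
All other vertices of this copy have bounded degree. Therefore
\[
\Phi(C_i)=c(N)+\bigl(16(k-i)+8i\bigr)N^2+O(N),
\]
where $c(N)$ does not depend on $i$. For large $N$ these $k$ numbers are distinct, so the $C_i$ are pairwise non-isomorphic.
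\end{proof}

\subsection{Higher dimensions}
\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
For $n=3$, apply Theorem~\ref{thm:main} to $k$ copies of $S^3$ for (i), and to $S^3$ and the lens space $L(3,1)$ for (ii).

For $n\geq4$, let $C_i$ be the complexes constructed above for the same choices of manifolds, and put $r=n-2$. Choose a cube $c$ of $X$ disjoint from $\partial X$, and let $B_i$ be $C_i$ with the interior of $c$ removed. Let $I^r$ be the $r$-cube with its faces, and set
\[
S_i=\partial(B_i\times I^r)=(\partial c\times I^r)\cup(B_i\times\partial I^r).
\]
This is a closed PL $n$-manifold. It is a subcomplex of a product of cubical complexes, hence a cubical complex.

The facets of $S_i$ are of two kinds: $f\times I^r$ with $f$ a square of $c$, and $x\times h$ with $x$ a cube of $B_i$ and $h$ a facet of $I^r$. The facet across a given ridge of one of these is determined by the face lattices of $c$ and $I^r$ and by the pairs of faces that are glued in $C_i$. These data do not depend on $i$, so the $S_i$ have the same framed dual graph.

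If $v$ is a vertex of $B_i$ outside $c$ and $u$ is a vertex of $I^r$, then $(v,u)$ has degree $r\deg_{C_i}(v)$. If $v\in c$, the degrees of $v$ and of $(v,u)$ do not depend on $i$. Thus $\Phi(S_i)-2^rr^2\,\Phi(C_i)$ is independent of $i$, and the $S_i$ are pairwise non-isomorphic.

If $M_i=S^3$, then $B_i$ is a PL ball and $S_i$ is a PL sphere. In general, van Kampen's theorem applied to the union above gives $\pi_1(S_i)\cong\pi_1(B_i)\cong\pi_1(M_i)$. For $M_i=L(3,1)$ this group is non-trivial.
\end{proof}

\subsection{Simplices and pyramids}
\begin{proof}[Proof of Theorem~\ref{thm:pyramids}]
Fill the exterior of a knot in $S^3$ using a single switch of type $0$, capped as in the proof of Theorem~\ref{thm:main}. For large $N$ we obtain two cubulations $C$ and $C'$ of $S^3$ with $\Phi(C)\neq\Phi(C')$.

In both complexes, subdivide each square outside $K$ into four triangles from a new central vertex. Then replace each cube by the cone over its subdivided boundary. By Lemma~\ref{lem:glue} we get polyhedral $3$-spheres $D$ and $D'$. Each has one square pyramid on either side of each of the $64$ squares of $K$, and all its other facets are tetrahedra. Every cube is subdivided in the same way in $C$ and in $C'$, and by Proposition~\ref{prop:switch}(ii) the same pairs of pyramids are glued along their bases. Hence $D$ and $D'$ have the same framed dual graph.

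The new vertices have the same degrees in $D$ and $D'$. An old vertex $v\notin K$ now has degree $6\deg_C(v)$. A vertex $v\in K$ lies in eight squares of $K$, each with two sides, so its new degree is $6\deg_C(v)-16$. The same formulas hold for $C'$. The sum of the degrees of the vertices of $K$ is the same in $C$ and $C'$, since it counts the incidences between cubes and boundary vertices in $X,W_1,W_2,W_3$. It follows that
\[
\Phi(D)-\Phi(D')=36\,\bigl(\Phi(C)-\Phi(C')\bigr)\neq0 .
\]
This proves the case $n=3$.

For $n=3+r$ with $r\geq1$, take the joins of $D$ and $D'$ with the boundary of an $r$-simplex. These are PL $n$-spheres. Their facets are the joins of an old facet with one of $r+1$ simplices, so exactly $128(r+1)$ are iterated pyramids over a square and the others are simplices. Their framed dual graphs are determined by those of $D$ and $D'$, and therefore agree. The degree of every old vertex is multiplied by $r+1$, and the new vertices have the same degree in both joins. So $\Phi$ still distinguishes them.
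\end{proof}

\section{Generalizations and future work}\label{sec:future}

\subsection{Convex polytopes}
By Joswig's theorem, at most one of several non-isomorphic spheres with the same framed dual graph is the boundary of a polytope. For our cubical $3$-spheres, the counting argument of~\cite{Kalai88,Joswig00} shows that none is. Thus the switch does not give a counterexample to Joswig's conjecture.

\begin{proposition}
A cubical $3$-sphere obtained by filling with one of the two solid tori of a switch is not isomorphic to the boundary of a convex $4$-polytope.
\end{proposition}
\begin{proof}
Let $C$ be such a sphere, and let $C'$ be obtained by using the other solid torus. They have the same framed dual graph $G$ and the same number of edges. Call a path of length two in $G$ an \emph{angle} if it crosses two non-opposite faces of its middle cube. The cubes around an edge of $C$ form a cycle in $G$, and every angle lies on exactly one of these cycles. The same holds for $C'$.

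The two families of cycles are different. With $V$, the cycle around $p_0p_1$ crosses the squares $F(0,0)$ and $F(0,12)$. With $V'$, the same two edges of $G$ cross $F(0,0)$ and $F(4,8)$, which are disjoint.

Suppose that $C$ is the boundary of a polytope, and let $Z$ be one of its cycles. Then $Z$ bounds a $2$-face of the polar polytope. Order the nodes of $G$ by a generic linear function on the polar for which the nodes of $Z$ come first. Call an angle a \emph{peak} if its middle node comes after both of its ends. Every cycle of $C$ has exactly one peak, and every cycle of $C'$ has at least one. As there are equally many cycles, every cycle of $C'$ has exactly one.

The cycle of $C'$ through the peak of $Z$ therefore has its last node in $Z$, and so all of its nodes lie in $Z$. Since $Z$ is an induced cycle, the two cycles coincide. Thus every cycle of $C$ is a cycle of $C'$, and the two families are equal, a contradiction.
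\end{proof}

\subsection{Other manifolds and other facets}
The two meridians of a switch agree modulo $2$, which is why Theorem~\ref{thm:main} assumes equal mod~$2$ Betti numbers. A switch whose meridians intersect exactly once would remove this hypothesis, by the Lickorish--Wallace theorem. We have not found one.

\begin{question}
Do $S^3$ and $\R P^3$ have cubulations with the same framed dual graph?
\end{question}

The reflection that we apply to each square of $K$ exchanges its two diagonals. So the pyramids in Theorem~\ref{thm:pyramids} cannot simply be cut into tetrahedra in a way that is compatible with both gluings.

\begin{question}
What is the smallest number of square pyramids in a pair of non-isomorphic $3$-spheres that are made of tetrahedra and square pyramids and have the same framed dual graph?
\end{question}

Theorem~\ref{thm:pyramids} shows that this number is at most $128$. Kalai's conjecture in dimension three is the assertion that it is not zero.

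\end{document}
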